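\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\xs}{x^{\natural}}
\newcommand{\xmin}{x^{\natural}_{\min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Quadratic Convergence\\ for Sparse Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Long, Wen and Ying stated that their Newton-type hard thresholding algorithm recovers an $s$-sparse signal $\xs\in\R^n$ from $\Omega(s^2\log n)$ Gaussian intensity measurements, with quadratic convergence after $O(\log(\|\xs\|/\xmin))$ iterations. We give a short proof, initialization included, based on one concentration estimate and one weighted Euclidean norm. It uses $\Omega(s^2\log n+s\log^2 n)$ measurements, which is the stated order whenever $s\ge\log n$. Some extra term is unavoidable: we show that the original statement is false for $s=1$.
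\end{abstract}

\section{Introduction}

In sparse phase retrieval one observes
\begin{equation}\label{eq:model}
y_i=\ip{a_i}{\xs}^2,\qquad i=1,\dots,m,
\end{equation}
and wants to find the sparse vector $\xs\in\R^n$, up to sign, from far fewer than $n$ observations. For Gaussian $a_i$, several methods follow a spectral initialization with a linearly convergent iteration \cite{CLM,SPARTA,JH}. Cai, Long, Wen and Ying \cite{CLWY} instead take a Newton step on an estimated support, and their main theorem asserts quadratic convergence. This paper is about the proof of that theorem.

\subsection{Contributions}

\begin{enumerate}
\item We give a short convergence proof. We measure the error in a norm that puts extra weight on the coordinates outside the true support. In this norm, one estimate for empirical moments controls the initial eigenvector, the support selection and the Newton step. We quote no result about phase retrieval.

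\item The proof holds for all iterations on a single event. This repairs a gap in \cite{CLWY}, where a bound for a fixed support is applied to supports chosen from the data.

\item We show that the theorem of \cite{CLWY} fails as printed for $s=1$, so our result necessarily falls short of it for very small $s$. We prove the printed statement when $\|\xs\|_0=s\ge\log n$. We also prove it for every $s$ and every $\|\xs\|_0\le s$ under the one additional hypothesis $m=\Omega(\log^9n)$, which is automatic if $s\ge\log^4n$.
\end{enumerate}

\paragraph{Notation:} We assume $n\ge2$ and $1\le s\le n$. The Euclidean norm is $\|\cdot\|$, the number of nonzero entries is $\|\cdot\|_0$, and $e_j$ is the $j$th coordinate vector. The vector $w_S$ agrees with $w$ on $S$ and vanishes elsewhere. We put $\dist(x,\xs)=\min_\pm\|x\pm\xs\|$, and $\xmin$ is the least modulus of a nonzero entry of $\xs$. The map $\mathcal H_s$ keeps $s$ entries of largest modulus and sets the others to zero. Ties are broken arbitrarily. The letter $C$ and the constants in $O(\cdot)$ are absolute.

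\section{Problem Formulation and Related Work}

\subsection{Problem Formulation}

Throughout, $a_1,\dots,a_m$ are independent $\mathcal N(0,I_n)$ vectors, and $\xs\ne0$ is fixed with $\|\xs\|_0\le s$. The algorithm, recalled in Section~\ref{sec:main}, uses the intensity and amplitude losses
\[
f_I(x)=\frac1{4m}\sum_{i=1}^m\big(\ip{a_i}{x}^2-y_i\big)^2,\qquad
f_A(x)=\frac1{2m}\sum_{i=1}^m\big(|\ip{a_i}{x}|-\sqrt{y_i}\big)^2 .
\]
The statement in question is the following.

\begin{claim}[{\cite[Theorem 3.1]{CLWY}}]
Suppose the stepsize lies in a suitable fixed interval and $m\ge Cs^2\log n$. For some $K=O(1+\log(\|\xs\|/\xmin))$, with probability $1-O((K+1)/m)$, the iterates converge to $\pm\xs$ and satisfy $\dist(x^{k+1},\xs)\le\rho\dist^2(x^k,\xs)$ for all $k\ge K$.
\end{claim}

By scaling, the constant $\rho$ must be proportional to $1/\|\xs\|$. We read all remaining constants as absolute.

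\subsection{Related Work}

The only earlier proof of the Claim that we know is the one in \cite{CLWY}. It draws on fifteen lemmas and on the initialization theorem of Jagatap and Hegde \cite{JH}; Table~\ref{tab} compares its ingredients with ours. The closest later work is by Dai, Lu and You \cite{DLY}. They prove quadratic convergence of a Gauss--Newton variant, using fresh samples at every update. For dense signals, the reuse of samples is often handled by leave-one-out arguments \cite{MWCC}, which we do not need.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs.}\label{tab}
\begin{tabular}{lll}
\toprule
Task & In \cite{CLWY} & Here\\
\midrule
Initialization & quoted from \cite{JH} & eigenvector equation\\
Sign errors & uniform bound quoted from \cite{Sol} & Cauchy--Schwarz\\
Newton step & Hessian concentration, $\ell_2\to\ell_4$ bound & one cubic identity\\
Probability & separate estimates for each task & Lemma~\ref{lem:net} and Chebyshev\\
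\bottomrule
\end{tabular}
\end{table}

Several of our steps are borrowed. The outline, which bounds the signal mass missed by the support and then waits until the error is below $\xmin$, comes from \cite{CLWY,HTP}. The observation that the initialization misses only small entries is from \cite{CLM,JH}, and the thresholding inequality is from \cite{BD}. Cutting a vector into sparse blocks is standard in compressed sensing \cite{CRT}, as is sorting sign errors by the size of the measurement in analyses of $f_A$ \cite{ZZLC}. Lemma~\ref{lem:net} is the usual net argument for moment tensors; see \cite{THZ}, and \cite{ACS} for sharp general bounds. Wu and Rebeschini also treat off-support coordinates separately \cite{WR20}, and their support recovery bound also has an extra polylogarithmic term \cite{WR21}. We have not seen the weighted-norm argument or the counterexample elsewhere.

\paragraph{Discussions:} The proof in \cite{CLWY} needs $\frac1m\sum_i\ip{a_i}{w}^4=O(\|w\|^4)$ for vectors $w$ carried by the current supports. It obtains this from a lemma about a fixed support, although the current supports depend on the $a_i$. The bound is not true for all supports at once. If $w$ is the unit vector along $\mathcal H_s(a_1)$, the first summand alone contributes order $s^2\log^2(n/s)/m$. This is of order $\log n$ when $m\asymp s^2\log n$ and $s\le\sqrt n$. The weighted norm lets us avoid this loss. The last part of that proof also identifies the current support with the true one, which presumes $\|\xs\|_0=s$. We treat $\|\xs\|_0<s$ as well.

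\section{Main Results}\label{sec:main}

\subsection{The Algorithm}

With the generalized gradient $\nabla f_A(x)=\frac1m\sum_i(\ip{a_i}{x}-\sqrt{y_i}\sgn\ip{a_i}{x})a_i$ and a stepsize $\eta$, one iteration of \cite{CLWY} selects
\begin{equation}\label{eq:select}
S_{k+1}=\supp\mathcal H_s\big(x^k-\eta\nabla f_A(x^k)\big).
\end{equation}
It then takes for $x^{k+1}$ the vector supported in $S_{k+1}$ that solves
\begin{equation}\label{eq:newton}
\big[\nabla f_I(x^k)+\nabla^2f_I(x^k)(x^{k+1}-x^k)\big]_{S_{k+1}}=0 .
\end{equation}

\subsection{Initialization}

The starting point is that of \cite{JH}. Let $\hat S$ index the $s$ largest of the numbers $M_j=\frac1m\sum_iy_ia_{ij}^2$. Let $Y$ be the principal submatrix of $\frac1m\sum_iy_ia_ia_i^T$ on $\hat S$, and let $z$ be a unit leading eigenvector of $Y$, extended by zeros. Then $x^0=(\frac1m\sum_iy_i)^{1/2}z$.

\subsection{Theoretical Results}

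\subsubsection{Quadratic convergence}

\begin{theorem}\label{thm:main}
There are absolute constants $C_1,C_2$ with the following property. Let $\eta\in[0.9,1.1]$ and
\[
m\ge C_1(s^2\log n+s\log^2n).
\]
With probability at least $1-C_2/m$, every system \eqref{eq:newton} has a unique solution, the iterates satisfy $\dist(x^k,\xs)\le2^{-k}\|\xs\|$ for all $k\ge0$, and
\[
\dist(x^{k+1},\xs)\le\rho\dist^2(x^k,\xs)\qquad\text{for all }k\ge K:=\big\lceil\log_2(\|\xs\|/\xmin)\big\rceil .
\]
Here $\rho=20/\|\xs\|$ if $\|\xs\|_0=s$ or if $m\ge C_1\log^9n$. In the remaining case, $\rho=20\min\{s,\lceil\log mn\rceil\}/\|\xs\|$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Its idea is as follows, for $s\ge\log n$. A net for the unit vectors on the true support has $e^{O(s)}$ points, and so does a net for all $(s/\log n)$-sparse unit vectors. On these two families, empirical fourth moments are accurate to $O(\sqrt{s/m}+s^2/m)$, a small multiple of $1/\log n$. Any $s$-sparse vector splits into $\log n$ vectors of the second kind, at the cost of a factor $\sqrt{\log n}$. We build this factor into the norm. Estimating the Newton step in the new norm costs a factor $\log n$, which the accuracy of the moments pays for.

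\subsubsection{Failure for one-sparse signals}

\begin{theorem}\label{thm:counter}
There is an absolute constant $C_0$ with the following property. Fix $\kappa\ge C_0$ and $\eta\in(0,2]$, and let $s=1$, $\xs=e_1$ and $m=\lceil\kappa\log n\rceil$. With probability tending to one as $n\to\infty$, we have $\dist(x^k,\xs)\ge1$ for every $k\ge0$.
\end{theorem}

The proof is in Appendix~\ref{app:counter}. In this example the Claim predicts success with probability tending to one. The range of stepsizes includes all those allowed by the proof in \cite{CLWY}, which requires $\eta<1$. The case $k=0$ shows that the initialization guarantee, in the form quoted in \cite{CLWY}, needs a restriction too.

\section{Conclusions and Discussions}

The convergence theorem of \cite{CLWY} follows from a single moment estimate once the error is measured in a suitable norm, provided $m$ is not too small in terms of $\log n$.

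Two questions remain. For $s<\log n$ we use $s\log^2n$ measurements. Theorem~\ref{thm:counter} shows that the condition $m\ge Cs^2\log n$ is not sufficient for all $s$, but it does not show that our extra term is sharp. We also do not know whether the factor $\min\{s,\lceil\log mn\rceil\}$ in $\rho$ is needed when $\|\xs\|_0<s$ and $m<C_1\log^9n$.

\begin{thebibliography}{99}\small
\bibitem{ACS} O. Al-Ghattas, J. Chen and D. Sanz-Alonso. Sharp concentration of simple random tensors. arXiv:2502.16916, 2025.
\bibitem{BD} T. Blumensath and M. Davies. Iterative hard thresholding for compressed sensing. \emph{Appl. Comput. Harmon. Anal.} 27, 2009.
\bibitem{HTP} J.-F. Cai, J. Li, X. Lu and J. You. Sparse signal recovery from phaseless measurements via hard thresholding pursuit. \emph{Appl. Comput. Harmon. Anal.} 56, 2022.
\bibitem{CLWY} J.-F. Cai, Y. Long, R. Wen and J. Ying. A fast and provable algorithm for sparse phase retrieval. \emph{ICLR}, 2024. arXiv:2309.02046.
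\bibitem{CLM} T. T. Cai, X. Li and Z. Ma. Optimal rates of convergence for noisy sparse phase retrieval via thresholded Wirtinger flow. \emph{Ann. Statist.} 44, 2016.
\bibitem{CRT} E. Cand\`es, J. Romberg and T. Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.} 59, 2006.
\bibitem{DLY} L. Dai, X. Lu and J. You. GraHTP: a provable Newton-like algorithm for sparse phase retrieval. arXiv:2410.04034.
\bibitem{JH} G. Jagatap and C. Hegde. Sample-efficient algorithms for recovering structured signals from magnitude-only measurements. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{KC} A. K. Kuchibhotla and A. Chakrabortty. Moving beyond sub-Gaussianity in high-dimensional statistics. \emph{Inf. Inference} 11, 2022. arXiv:1804.02605.
\bibitem{MWCC} C. Ma, K. Wang, Y. Chi and Y. Chen. Implicit regularization in nonconvex statistical estimation. \emph{Found. Comput. Math.} 20, 2020.
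\bibitem{Sol} M. Soltanolkotabi. Structured signal recovery from quadratic measurements. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{THZ} R. Tang, Y. Han and A. R. Zhang. Statistical and computational limits for cumulant tensor inference. arXiv:2603.26029, 2026.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{SPARTA} G. Wang, L. Zhang, G. B. Giannakis, M. Ak\c{c}akaya and J. Chen. Sparse phase retrieval via truncated amplitude flow. arXiv:1611.07641.
\bibitem{WR20} F. Wu and P. Rebeschini. A continuous-time mirror descent approach to sparse phase retrieval. \emph{NeurIPS}, 2020.
\bibitem{WR21} F. Wu and P. Rebeschini. Hadamard Wirtinger flow for sparse phase retrieval. \emph{AISTATS}, 2021.
\bibitem{ZZLC} H. Zhang, Y. Zhou, Y. Liang and Y. Chi. A nonconvex approach for phase retrieval: reshaped Wirtinger flow and incremental algorithms. \emph{J. Mach. Learn. Res.} 18, 2017.
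\end{thebibliography}

\appendix
\section{Proofs}

Scaling $\xs$ scales all iterates by the same factor, so we assume $\|\xs\|=1$. We fix a sufficiently small absolute constant $\gamma>0$, put $\delta=\gamma^2/100$, and then take $C_1$ sufficiently large. Constants in $O(\cdot)$ do not depend on $\gamma$. Let
\[
V=\supp\xs,\qquad u_i=\ip{a_i}{\xs},\qquad \ell=\lceil\log mn\rceil,\qquad \lambda=\sqrt{\min\{s,\ell\}} .
\]
The weighted norm $N$ is defined by
\[
w'=w_V+\lambda^2w_{V^c},\qquad N(w)^2=\ip{w}{w'}=\|w_V\|^2+\lambda^2\|w_{V^c}\|^2 .
\]
Thus $\|w\|\le N(w)\le\lambda\|w\|$, $N(w')\le\lambda^2N(w)$ and $\ip{\xs}{w'}=\ip{\xs}{w}$. Call $w$ \emph{admissible} if $\|w_{V^c}\|_0\le s$. For $p\in\{2,4\}$ put
\[
T(w_1,\dots,w_p)=\frac1m\sum_{i=1}^m\prod_{j=1}^p\ip{a_i}{w_j},\qquad \Delta=T-T_0,
\]
where $T_0$ is the expectation of the form $T$:
\[
T_0(f,w)=\ip fw,\qquad T_0(f,g,h,w)=\ip fg\ip hw+\ip fh\ip gw+\ip gh\ip fw .
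\]

We quote the following scalar Bernstein inequality, which is \cite[Theorem 3.1]{KC} with $\alpha=1/2$, applied after centering. If $\xi_1,\dots,\xi_m$ are i.i.d.\ and $\mathbb E\exp(|\xi_1|^{1/2}/4)\le2$, then for all $\tau>0$,
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big|\frac1m\sum_i\xi_i-\mathbb E\xi_1\Big|>C\big(\sqrt{\tau/m}+\tau^2/m\big)\Big)\le2e^{-\tau}.
\end{equation}

\subsection{Technical Lemmas}

The first two lemmas are probabilistic.

\begin{lemma}\label{lem:net}
Fix a subspace $L\subseteq\R^n$ and an integer $1\le r\le n$, and let $t=\dim L+r\ell$. With probability at least $1-1/m$,
\[
|\Delta(w_1,\dots,w_p)|\le C\big(\sqrt{t/m}+t^2/m\big)\prod_j\|w_j\|
\]
whenever $p\in\{2,4\}$ and each $w_j$ either lies in $L$ or is $r$-sparse.
\end{lemma}

\begin{lemma}\label{lem:event}
Under the hypotheses of Theorem~\ref{thm:main}, with probability at least $1-(2+25/\sqrt\gamma)/m$,
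\begin{align}
&|\Delta(w_1,\dots,w_p)|\le\delta\lambda^{-2}\textstyle\prod_jN(w_j)&&\text{for $p\in\{2,4\}$ and all admissible }w_j,\label{E1}\\
&|M_j-1-2(\xs_j)^2|\le\delta/s&&\text{for all }j,\label{E2}\\
&\#\{i:|u_i|\le\sqrt\gamma\}\le\sqrt\gamma\,m.\label{E3}
\end{align}
\end{lemma}

Since $N(w')\le\lambda^2N(w)$ and $|\ip f{w'}|\le N(f)N(w)$, the bound \eqref{E1} gives, for admissible vectors,
\begin{equation}\label{eq:key}
\begin{aligned}
|\Delta(f,g,h,w')|&\le\delta N(f)N(g)N(h)N(w),\\
|T(f,g,h,w')|&\le4N(f)N(g)N(h)N(w).
\end{aligned}
\end{equation}
The other three lemmas are deterministic. They assume \eqref{E1}--\eqref{E3}.

\begin{lemma}[Initialization]\label{lem:init}
Let $\epsilon\in[\delta/\lambda,\delta]$ satisfy $|\Delta(\xs,\xs,f,w')|\le\epsilon N(f)N(w)$ for all $s$-sparse $f,w$; by \eqref{eq:key}, $\epsilon=\delta$ always does. Then
\[
\min_\pm N(x^0\pm\xs)\le2\sqrt{\delta|V|/s}+10\epsilon\le\gamma .
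\]
\end{lemma}

In the next two lemmas, $x$ is $s$-sparse and $h=x-\xs$ satisfies $N(h)\le\gamma$. We write $S$ for the support that \eqref{eq:select} selects at $x$, and $\mu=\|\xs_{S^c}\|$.

\begin{lemma}[Support selection]\label{lem:support}
We have $\mu\le N(h)/4$.
\end{lemma}

\begin{lemma}[Newton step]\label{lem:newton}
All eigenvalues of the block of $\nabla^2f_I(x)$ on $S$ are at least $1$. The next iterate $x^+$ is therefore well defined, and
\[
N(x^+-\xs)\le\tfrac32\mu+20N(h)^2 .
\]
\end{lemma}

\subsection{Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
For fixed unit vectors, a summand of $T$ has the form $\xi=g_1g_2g_3g_4$, where each $g_j$ is standard normal or, if $p=2$, possibly the constant $1$. Since $|\xi|^{1/2}\le\frac14\sum_jg_j^2$, convexity gives $\mathbb E\exp(|\xi|^{1/2}/4)\le\max_j\mathbb Ee^{g_j^2/4}\le\sqrt2$. So \eqref{eq:bern} applies.

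Take a $\frac18$-net of the unit sphere in $L$ and in each $r$-dimensional coordinate subspace. By the volume bound, these nets can be chosen with at most $17^{\dim L}+(17n)^r\le e^{5t}$ points in total. Apply \eqref{eq:bern} with $\tau=23t$ to all pairs and quadruples of net points. The asserted bound holds for all of them, except with probability $4e^{-3t}\le e^{-t}\le1/m$.

Let $D$ be the supremum of $|\Delta|$ over $p$-tuples of unit vectors from these subspaces. Replacing one argument by a nearest net point in its own subspace changes $\Delta$ by at most $D/8$. Hence $D$ is at most twice the maximum over net points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:event}]
Write $m=\kappa\,s\log n\,(s+\log n)$ with $\kappa\ge C_1$. As $s\le n$, we have $\ell=O(\log\kappa\,\log n)$. So $s\ell(s+\ell)/m=O(\kappa^{-1}\log^2\kappa)$ is as small as we wish.

For \eqref{E1}, apply Lemma~\ref{lem:net} with $L$ the coordinate subspace of $V$ and $r=\lceil s/\ell\rceil$. Then $t\le2s+\ell$, so $\lambda^4t+\lambda^2t^2=O(s\ell(s+\ell))$, and the factor $C(\sqrt{t/m}+t^2/m)$ is at most $\delta/(4\lambda^2)$. An admissible $w$ is the sum of $w_V$ and at most $\lambda^2$ disjointly supported $r$-sparse vectors. By Cauchy--Schwarz, the norms of these pieces add up to at most $\|w_V\|+\lambda\|w_{V^c}\|\le\sqrt2N(w)$. Expanding $\Delta$ multilinearly gives \eqref{E1}.

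For \eqref{E2}, note that $M_j-1-2(\xs_j)^2=\Delta(\xs,\xs,e_j,e_j)$. Apply Lemma~\ref{lem:net} with $L=\R\xs$ and $r=1$, for which $s^2t+st^2=O(s\ell(s+\ell))$.

The count in \eqref{E3} is binomial with mean at most $0.8\sqrt\gamma\,m$. By Chebyshev's inequality, \eqref{E3} fails with probability at most $25/(\sqrt\gamma\,m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $\bar x=\xs_{\hat S}$. If $j\in V\setminus\hat S$, then $\hat S$ contains some $l\notin V$. Since $M_j\le M_l$, \eqref{E2} gives $(\xs_j)^2\le\delta/s$. Hence $\|\xs-\bar x\|^2\le\delta|V|/s$, and
\begin{equation}\label{eq:xbar}
N\big(\bar x/\|\bar x\|-\xs\big)\le2\|\bar x-\xs\|\le2\sqrt{\delta|V|/s}.
\end{equation}

On vectors supported in $\hat S$ we have $Y=I+2\bar x\bar x^T+R$, where $\ip{Rf}{w}=\Delta(\xs,\xs,f,w)$. Taking $w=Rf$ in the hypothesis gives $N(Rf)\le\epsilon N(f)$. Let $1+\nu$ be the largest eigenvalue of $Y$. The Rayleigh quotient of $\bar x$ shows that $\nu\ge2\|\bar x\|^2-\epsilon\ge1$. Changing the sign of $z$ if necessary, assume $\ip{\bar x}{z}\ge0$. The eigenvector equation reads
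\[
z=c\bar x+\zeta,\qquad c=2\ip{\bar x}{z}/\nu\in[0,2],\qquad \zeta=Rz/\nu .
\]
Thus $N(\zeta)\le\epsilon N(z)\le\epsilon(2+N(\zeta))$, and so $N(\zeta)\le4\epsilon$. As $\|z\|=1$, it follows that $|c\|\bar x\|-1|\le4\epsilon$. Therefore $N(z-\bar x/\|\bar x\|)\le8\epsilon$, and in particular $N(z)\le2$. Finally, $|\frac1m\sum_iy_i-1|=|\Delta(\xs,\xs)|\le\epsilon$ by \eqref{E1}, so $N(x^0-z)\le2\epsilon$. Add these two bounds to \eqref{eq:xbar}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Put $v_i=\ip{a_i}{h}$ and $b_i=|u_i|\sgn(u_i+v_i)-u_i$, so that $\nabla f_A(x)=\frac1m\sum_i(v_i-b_i)a_i$. If $b_i\ne0$, then $|u_i|\le|v_i|$ and $|b_i|\le2|v_i|$. Hence
\[
b_i^2\le4v_i^2\,\mathbf 1\{|u_i|\le\sqrt\gamma\}+4v_i^4/\gamma .
\]
By \eqref{E1}, $\frac1m\sum_iv_i^4\le4N(h)^4$. Cauchy--Schwarz and \eqref{E3} then give
\[
\frac1m\sum_ib_i^2\le(8\gamma^{1/4}+16\gamma)N(h)^2 .
\]

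Let $q=x-\eta\nabla f_A(x)$ and $U=S\cup V$. A unit vector $w$ supported in $U$ is admissible, so \eqref{E1} gives $|\Delta(h,w)|\le\delta\|h\|$ and $T(w,w)\le1+\delta$. Therefore
\[
\ip{q-\xs}{w}=(1-\eta)\ip hw-\eta\Delta(h,w)+\frac\eta m\sum_ib_i\ip{a_i}{w}\le\big(0.1+O(\gamma^{1/8})\big)N(h).
\]
Thus $\|q_U-\xs\|\le N(h)/8$. The vector $\mathcal H_s(q)$ is at least as close to $q$ as $\xs$ is, and both vanish outside $U$. So it is also at least as close to $q_U$, and
\[
\mu\le\|\mathcal H_s(q)-\xs\|\le2\|q_U-\xs\|\le N(h)/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:newton}]
With $v_i=\ip{a_i}{h}$, we have
\[
\nabla f_I(x)=\frac1m\sum_i(2u_i^2v_i+3u_iv_i^2+v_i^3)a_i,\qquad
\nabla^2f_I(x)=\frac1m\sum_i(2u_i^2+6u_iv_i+3v_i^2)a_ia_i^T .
\]
The Hessian form is therefore $B(f,w)=2T(\xs,\xs,f,w)+6T(\xs,h,f,w)+3T(h,h,f,w)$. By \eqref{eq:key}, for admissible $f$ and $w$,
\begin{equation}\label{eq:coer}
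B(f,w')\ge2\ip f{w'}+4\ip{\xs}{f}\ip{\xs}{w}-25\gamma N(f)N(w).
\end{equation}
If $w$ is an eigenvector of the block on $S$ with eigenvalue $\nu$, then $\nu N(w)^2=B(w,w')\ge N(w)^2$. So $\nu\ge1$.

Let $h^+=x^+-\xs$. Equation \eqref{eq:newton} says that $\nabla^2f_I(x)h^+$ agrees on $S$ with $\nabla^2f_I(x)h-\nabla f_I(x)$. That is,
\begin{equation}\label{eq:identity}
B(h^+,g)=3T(\xs,h,h,g)+2T(h,h,h,g)\qquad\text{whenever }\supp g\subseteq S .
\end{equation}
Take $g=w'$ with $w=h^+_S$. By \eqref{eq:key}, the right side is at most $20N(h)^2N(w)$. For the left side, $h^+=w-\xs_{S^c}$ gives
\[
\ip{h^+}{w'}=N(w)^2,\qquad \ip{\xs}{h^+}=\ip{\xs}{w}-\mu^2,\qquad N(h^+)\le N(w)+\mu .
\]
Insert these in \eqref{eq:coer} and divide by $N(w)$; if $w=0$ there is nothing to prove. We obtain
\[
2N(w)-4\mu^2-25\gamma\,(N(w)+\mu)\le20N(h)^2 .
\]
Since $\mu\le\gamma$ by Lemma~\ref{lem:support}, this yields $N(w)\le\mu/2+20N(h)^2$. Now use $N(h^+)\le N(w)+\mu$.
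\end{proof}

\subsection{Proofs of Theorems}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Work on the event of Lemma~\ref{lem:event}, and write $h^k=x^k-\xs$. Neither the data nor the event depends on the sign of $\xs$. We choose the sign that attains the minimum in Lemma~\ref{lem:init}, so that $N(h^0)\le\gamma$.

\emph{Linear phase.} If $N(h^k)\le\gamma$, Lemmas~\ref{lem:support} and~\ref{lem:newton} give $N(h^{k+1})\le(\frac38+20\gamma)N(h^k)\le\frac12N(h^k)$. By induction, all iterates are well defined and
\[
\dist(x^k,\xs)=\|h^k\|\le N(h^k)\le2^{-k}N(h^0).
\]

\emph{Quadratic phase.} Let $k\ge K$. Then $N(h^k)<\xmin$, so Lemma~\ref{lem:support} forces $V\subseteq S_{k+1}$, that is, $\mu=0$. Lemma~\ref{lem:newton} gives
\[
\|h^{k+1}\|\le20N(h^k)^2\le20\lambda^2\|h^k\|^2 .
\]
If $|V|=s$, then $\|h^k\|<\xmin$ also forces $\supp x^k=V$. In that case $N(h^k)=\|h^k\|$, and the factor $\lambda^2$ disappears. This proves the theorem except for the value of $\rho$ when $|V|<s$ and $m\ge C_1\log^9n$.

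\emph{The constant when $s$ exceeds the true sparsity.} Assume $m\ge C_1\log^9n$. Since $\ell^9=O(\log^9m+\log^9n)$, the ratio $(s^2\ell+\ell^9)/m$ is as small as we wish. Apply Lemma~\ref{lem:net} once more, with $L=\R\xs$ and $r=\lceil s/\ell^2\rceil$. Now $t\le1+s/\ell+\ell$ and $\ell^6t+\ell^3t^2=O(s^2\ell+\ell^9)$, so $C(\sqrt{t/m}+t^2/m)\le\delta/(3\ell^3)$. A $2s$-sparse vector splits into at most $2\ell^2$ disjointly supported $r$-sparse pieces, at the cost of a factor $\sqrt2\,\ell$. Hence, outside a further event of probability $1/m$, all $2s$-sparse $f,g,w$ satisfy
\begin{equation}\label{eq:extra}
|\Delta(\xs,f,g,w)|\le\delta\|f\|\|g\|\|w\|,\qquad |\Delta(\xs,\xs,f,w)|\le\delta\ell^{-1}\|f\|\|w\| .
\end{equation}
As $\|w'\|\le\lambda N(w)$ and $\ell\ge\lambda^2$, the second bound allows $\epsilon=\delta/\lambda$ in Lemma~\ref{lem:init}. Using $\lambda\le\sqrt s$, we get $N(h^0)\le\sqrt{|V|}/\lambda$. Since $2^{-K}\le\xmin\le|V|^{-1/2}$, it follows that $N(h^k)\le1/\lambda$ for $k\ge K$.

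Fix $k\ge K$, and let $h=h^k$ and $h^+=h^{k+1}$. By \eqref{E1},
\[
|\Delta(h,h,h,h^+)|\le\delta\lambda^{-2}N(h)^3N(h^+)\le\delta\|h\|^2\|h^+\| .
\]
By \eqref{eq:extra}, the same bound holds for $|\Delta(\xs,h,h,h^+)|$. Because $V\subseteq S_{k+1}$, we may take $g=h^+$ in \eqref{eq:identity}. With the eigenvalue bound of Lemma~\ref{lem:newton}, this gives
\[
\|h^+\|^2\le B(h^+,h^+)\le5(3+\delta)\|h\|^2\|h^+\|\le20\|h\|^2\|h^+\|.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

\begin{proof}
Each assertion below holds with probability tending to one. Let $i$ maximize $y_i=a_{i1}^2$. Then $y_i\ge\log m$. Since $i$ depends only on the first coordinates of the sensing vectors, we also have $\max_{l\ge2}a_{il}^2\ge\log n$. Therefore
\[
\max_{l\ge2}M_l\ge\frac{\log m\,\log n}{m}\to\infty,\qquad\text{while}\qquad M_1=\frac1m\sum_iy_i^2\to3 .
\]
So $\hat S=\{j\}$ for some $j\ne1$. The iteration commutes with $x\mapsto-x$, so we may take $x^0=\alpha_0e_j$ with $\alpha_0>0$, and $\alpha_0\to1$. Put $Q=\frac1m\sum_ia_{ij}^4$ and $\theta=M_j/Q$. By Cauchy--Schwarz, $M_j^2\le M_1Q$, so $\theta\le M_1/M_j\to0$. Thus $\alpha_0\in[\sqrt\theta,1.1]$.

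For fixed $b\ne1$ and $l$, the variables $a_{ib}a_{il}$ and $|a_{i1}|\sgn(a_{ib})a_{il}$ are subexponential, with means $\mathbf 1\{b=l\}$ and $\frac2\pi\mathbf 1\{b=l\}$. By the classical Bernstein inequality \cite[Theorem 2.8.1]{Ver}, each of their averages over $i$ is within $0.01$ of its mean, except with probability $2e^{-cm}$, where $c>0$ is absolute. For $C_0=3/c$, a union bound covers all pairs $(b,l)$, including those with $b=j$. Consequently
\[
\|\nabla f_A(\alpha e_j)-(\alpha-2/\pi)e_j\|_\infty\le0.021\qquad\text{for all }0<\alpha\le1.1 .
\]

Suppose that $x^k=\alpha e_j$ with $\alpha\in[\sqrt\theta,1.1]$. Since $\eta\le2$, the $j$th entry of $x^k-\eta\nabla f_A(x^k)$ is at least $\eta(2/\pi-\alpha/2-0.021)>0.06\eta$. Every other entry has modulus at most $0.021\eta$. So $S_{k+1}=\{j\}$, and \eqref{eq:newton} gives
\[
x^{k+1}=\frac{2\alpha^3}{3\alpha^2-\theta}\,e_j .
\]
This coefficient is at most $\alpha$ because $\theta\le\alpha^2$. It is at least $\sqrt\theta$ because $2\alpha^3+\theta^{3/2}\ge3\alpha^2\sqrt\theta$. By induction, every iterate is a multiple of $e_j$, and so lies at distance at least $1$ from $\pm e_1$.
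\end{proof}

\end{document}
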